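\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\cS{{\mathcal S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of existence and uniqueness for the fully non-linear Loewner-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez, Li and Nguyen proved that, on a smooth bounded domain of $\RR^n$, the equation $f(\lambda(-A^u))=1$ has exactly one continuous viscosity solution which blows up on the boundary, and that this solution is locally Lipschitz with a universal blow-up rate. We give a short proof under the same hypotheses. The solution is the supremum of all continuous sub-solutions. Gluing a sub-solution to its Kelvin transform shows that this supremum is locally Lipschitz before it is known to satisfy any equation. The only non-elementary result quoted is Alexandrov's theorem on convex functions, and it is needed only for uniqueness.
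\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\geq 3$. The Schouten tensor of a conformally flat metric $u^{\frac{4}{n-2}}|dx|^2$, viewed as an endomorphism, is the matrix
\[
A^u=-\frac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u-\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I.
\]
Denote by $\lambda(M)$ the eigenvalues of a symmetric matrix $M$, and by $\Gamma_n$ the set of vectors in $\RR^n$ with positive entries. Throughout the paper, $(f,\Gamma)$ is a pair such that
\begin{align}
&\Gamma\subset\RR^n\text{ is a non-empty open symmetric cone with vertex }0,\quad \Gamma+\Gamma_n\subset\Gamma,\label{H1}\\
&f\in C^0(\bar\Gamma)\text{ is symmetric and homogeneous of degree }\gamma>0,\label{H2}\\
&f>0\text{ in }\Gamma,\quad f=0\text{ on }\partial\Gamma,\quad f(\lambda+\mu)\geq f(\lambda)\text{ for }\lambda\in\Gamma,\ \mu\in\Gamma_n.\label{H3}
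\end{align}
No convexity or differentiability is assumed. Given a domain $\Omega\subset\RR^n$, write $d(x)=\mathrm{dist}(x,\partial\Omega)$. The fully non-linear Loewner-Nirenberg problem asks for a function $u$ with
\begin{align}
&f(\lambda(-A^u))=1,\quad u>0\quad\text{in }\Omega,\label{Eq:u}\\
&u(x)\to+\infty\quad\text{as }d(x)\to0.\label{Eq:BC}
\end{align}

The main examples are the elementary symmetric functions $f=\sigma_\ell$ on their G\aa rding cones. For $\ell=1$ the problem was solved by Loewner and Nirenberg \cite{LN}, and the solution is smooth. For $\ell\geq2$ it need not be differentiable, see Li and Nguyen \cite{LiNg21} and Li, Nguyen and Xiong \cite{LNX}, so one works with viscosity solutions. Existence on Riemannian manifolds, under further conditions on $(f,\Gamma)$, is studied by Duncan and Nguyen \cite{DN1,DN2}, and smoothness on convex domains by Wu and Zhou \cite{WZ}. The basic result on Euclidean domains is the following theorem of Gonz\'alez, Li and Nguyen \cite[Theorem 1.1]{GLN}.

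\begin{thm}\label{Thm:Main}
Assume $n\geq3$ and \eqref{H1}-\eqref{H3}, and let $\Omega\subset\RR^n$ be a bounded domain with smooth boundary. There is exactly one continuous viscosity solution $u$ of \eqref{Eq:u}-\eqref{Eq:BC}. It is locally Lipschitz in $\Omega$, and
\[
\lim_{d(x)\to0}d(x)^{\frac{n-2}{2}}u(x)=\kappa^{\frac{n-2}{4}},\qquad\text{where }\kappa:=f(\tfrac12,\ldots,\tfrac12)^{\frac1\gamma}\in(0,\infty).
\]
\end{thm}

Our purpose is to give a simpler proof of this theorem. The proof also yields the explicit bound $|\nabla\ln u|\leq(n-2)/d$ almost everywhere. The results of \cite{GLN} on boundary components of higher codimension are not treated here.

The proof in \cite{GLN} rests on the principle of propagation of touching points of Li, Nguyen and Wang \cite[Theorem 3.2]{LNW}, whose proof combines regularization with a delicate perturbation argument. The recent papers \cite{DN3,WZ} take their comparison principle from the same source. With this principle, \cite{GLN} solves the Dirichlet problem with finite boundary value $c$ by the Perron theorem of \cite{LNW}, estimates the solutions from above and below, bounds their gradients by moving spheres and a calculus lemma from \cite{LiNg09}, and lets $c\to\infty$.

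Two observations shorten this route. The first is that \emph{Lipschitz regularity follows from maximality alone}. Take the supremum of all continuous sub-solutions, with no boundary condition. Outside a ball contained in $\Omega$, any sub-solution can be replaced by the maximum of itself and its Kelvin transform. So the supremum dominates its own Kelvin transforms, and one choice of the ball turns this into a Lipschitz bound. Perron's argument then involves only continuous functions, and no approximating problems are needed. The second is that, in a logarithmic variable, \eqref{Eq:u} reads $G(\nabla v,\nabla^2v)=e^{2v}$. As the right-hand side is strictly increasing in $v$, the basic form of Jensen's argument gives comparison, with no perturbation of the sub- or super-solution. We include that argument in full.

The individual tools are not new. The barriers on balls, and their use for the blow-up rate, come from \cite{LN,GLN}. Perron's method for viscosity solutions is due to Ishii \cite{Ishii}, and Section \ref{Sec:CP} follows Jensen \cite{Jensen} and Crandall, Ishii and Lions \cite{CIL}. That an inequality between a function and its Kelvin transforms controls the gradient is the idea behind \cite[Lemma 2]{LiNg09} and \cite[Theorem 1.1]{LNW}; in \cite{LNW,GLN} the inequality is obtained from the comparison principle, for a solution already known to be continuous. There are also classical counterparts for the hyperbolic metric of a plane domain: Heins \cite{Heins} constructs it as an upper envelope, Minda \cite{Minda} proves a reflection principle for it, and Osgood \cite{Osgood} bounds the gradient of the logarithm of its density by $2/d$. What we add is the derivation of the Kelvin inequality for the envelope by gluing, and the resulting order of the argument.

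Section \ref{Sec:Prelim} contains the change of variable, the gluing lemma, the comparison principle and the explicit solutions. In Section \ref{Sec:Main} we estimate the supremum of all sub-solutions and prove Theorem \ref{Thm:Main}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Viscosity solutions}

Extend $f$ by zero outside $\bar\Gamma$. By \eqref{H1}-\eqref{H3}, the function $M\mapsto f(\lambda(M))$ is then continuous and non-decreasing on the space of all symmetric matrices. If $\lambda\in\Gamma$ and $\mu\in\Gamma_n$, then $\mu=t\lambda+(\mu-t\lambda)\in\Gamma+\Gamma_n$ for small $t>0$. Thus $\Gamma_n\subset\Gamma$ and $\kappa>0$.

We substitute $u^{\frac{4}{n-2}}=\kappa e^{2v}$, which gives
\[
-A^u=\kappa^{-1}e^{-2v}\Big(\nabla^2v-\nabla v\otimes\nabla v+\tfrac12|\nabla v|^2I\Big).
\]
Set
\[
G(p,X)=\kappa^{-1}f\Big(\lambda\big(X-p\otimes p+\tfrac12|p|^2I\big)\Big)^{\frac1\gamma},\qquad G[v]=G(\nabla v,\nabla^2v).
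\]
The function $G$ is continuous, and non-decreasing in $X$. By homogeneity, $f(\lambda(-A^u))^{1/\gamma}=e^{-2v}G[v]$, so \eqref{Eq:u} becomes
\begin{equation}\label{Eq:v}
G[v]=e^{2v}.
\end{equation}

We say that $\varphi$ touches $v$ from above (below) at $x$ if $\varphi(x)=v(x)$ and $\varphi\geq v$ ($\varphi\leq v$) near $x$.

\begin{Def}\label{Def:Visc}
A \emph{continuous} function $v$ on an open set is a sub-solution (super-solution) if $G[\varphi](x)\geq e^{2v(x)}$ (respectively $\leq e^{2v(x)}$) whenever a $C^2$ function $\varphi$ touches $v$ from above (respectively below) at a point $x$. It is a solution if it is both.
\end{Def}

The substitution is smooth and increasing, and $f=0$ outside $\bar\Gamma$. Hence $v$ is a solution exactly when $u$ is a continuous viscosity solution of \eqref{Eq:u} in the sense of \cite[Definition 2.1]{GLN}. Since $G$ is monotone in $X$, classical sub- and super-solutions satisfy Definition \ref{Def:Visc}.

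The Kelvin transform of $v$ in the sphere $\partial B_r(z)$ is
\[
v_{z,r}(y)=v(y^*)+2\ln\frac{r}{|y-z|},\qquad y^*=z+\frac{r^2(y-z)}{|y-z|^2}.
\]
For $\varphi\in C^2$, the metric $\kappa e^{2\varphi_{z,r}}|dy|^2$ is the pull-back of $\kappa e^{2\varphi}|dx|^2$ under $y\mapsto y^*$. Isometries preserve the eigenvalues of the Schouten tensor, so the value of $e^{-2\varphi_{z,r}}G[\varphi_{z,r}]$ at $y$ equals that of $e^{-2\varphi}G[\varphi]$ at $y^*$. The transform is an order-preserving involution, so it also preserves touching. Therefore \emph{the Kelvin transform of a sub-solution is a sub-solution}.

\begin{lem}[Gluing]\label{Lem:Glue}
Let $D\subset\Omega$ be open sets and $v$ a sub-solution in $\Omega$. Let $\tilde v\in C^0(\bar D\cap\Omega)$ be a sub-solution in $D$ with $\tilde v\leq v$ on $\partial D\cap\Omega$. Then the function equal to $\max(v,\tilde v)$ in $D$ and to $v$ in $\Omega\setminus D$ is a sub-solution in $\Omega$.
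\end{lem}

\begin{proof}
This function is continuous. If $\varphi$ touches it from above at $x$, then either $\varphi$ touches $v$ from above at $x$, or $x\in D$ and $\varphi$ touches $\tilde v$ from above at $x$.
\end{proof}

\subsection{Comparison principle}\label{Sec:CP}

We use Alexandrov's theorem \cite[Theorem A.2]{CIL}: \emph{a convex function $g:\RR^n\to\RR$ is twice differentiable at almost every $x$, in the sense that $g(x+\xi)=g(x)+q\cdot\xi+\frac12X\xi\cdot\xi+o(|\xi|^2)$ for some vector $q=:\nabla g(x)$ and symmetric matrix $X=:\nabla^2g(x)$.} It is paired with the following form of Jensen's lemma (compare \cite[Lemma A.3]{CIL} and \cite[Chapter 3]{CC}).

\begin{lem}\label{Lem:Jensen}
Let $h+c|x|^2$ be convex on $\RR^n$ for some $c>0$, and let $N\subset\RR^n$ be a null set. For almost every $p\in\RR^n$, the function $h(x)-p\cdot x$ has no global maximum point in $N$.
\end{lem}

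\begin{proof}
If $x$ is a maximum point for the slope $p$, any supporting plane of $h+c|\cdot|^2$ at $x$ must have slope $p+2cx$. Hence
\[
-c|\xi|^2\leq h(x+\xi)-h(x)-p\cdot\xi\leq0\quad\text{for all }\xi\in\RR^n.
\]
If $(\tilde x,\tilde p)$ is another such pair, these inequalities give
\[
\tilde p\cdot\xi-c|\xi|^2\leq h(\tilde x+\xi)-h(\tilde x)\leq p\cdot\xi+c|\tilde x-x|^2.
\]
Taking $\xi=(\tilde p-p)/(2c)$, we get $|\tilde p-p|\leq2c|\tilde x-x|$. So $p$ is a Lipschitz function of $x$, and Lipschitz maps send null sets to null sets.
\end{proof}

\begin{prop}\label{Prop:CP}
Let $v$ be a sub-solution and $w$ a super-solution in a bounded open set $\Omega$. If $\limsup_{d(x)\to0}(v-w)(x)\leq0$, then $v\leq w$ in $\Omega$.
\end{prop}

\begin{proof}
Otherwise $v-w$ attains a maximum $m>0$, and its maximum points form a compact subset of $\Omega$. Let $K\subset\Omega$ be a compact neighborhood of that subset. On $\RR^n\times K\times K$ consider
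\[
\Phi(x,y,z)=v(y)-w(z)-k|x-y|^2-k|x-z|^2.
\]
At a maximum point of $\Phi$ we have $\Phi\geq m$, so $v(y)-w(z)\geq m$ and $|y-z|=O(k^{-1/2})$. As $k\to\infty$, such $y$ and $z$ can thus accumulate only at maximum points of $v-w$. Fix $k$ so large that they are interior to $K$ at every maximum point of $\Phi$. For $x\in\RR^n$ put
\[
\bar v(x)=\max_{y\in K}\big\{v(y)-k|x-y|^2\big\},\qquad \underline w(x)=\min_{z\in K}\big\{w(z)+k|x-z|^2\big\}.
\]
The functions $\bar v+k|x|^2$ and $-\underline w+k|x|^2$ are maxima of affine functions. They are therefore convex, and twice differentiable outside a null set $N$.

By Lemma \ref{Lem:Jensen}, there are $p_j\to0$ such that $\bar v-\underline w-p_j\cdot x$ has no maximum point in $N$. Let $(x_j,y_j,z_j)$ maximize $\Phi-p_j\cdot x$. Then $x_j$ maximizes $\bar v-\underline w-p_j\cdot x$, so $x_j\notin N$, and $y_j,z_j$ realize the extrema defining $\bar v(x_j),\underline w(x_j)$. At $x_j$, the quantities $q_j=\nabla\bar v$, $X_j=\nabla^2\bar v$, $Y_j=\nabla^2\underline w$ satisfy
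\[
q_j=2k(y_j-x_j),\qquad \nabla\underline w=q_j-p_j,\qquad -2kI\leq X_j\leq Y_j\leq2kI.
\]
Since $\Phi\to-\infty$ quadratically in $x$, the $x_j$ are bounded. Along a subsequence, $(x_j,y_j,z_j)$ converges to a maximum point $(x,y,z)$ of $\Phi$, and $(q_j,X_j,Y_j)$ converges to some $(q,X,Y)$ with $X\leq Y$.

For large $j$ the points $y_j,z_j$ are interior to $K$, so for small $\xi$,
\[
v(y_j+\xi)-v(y_j)\leq\bar v(x_j+\xi)-\bar v(x_j)=q_j\cdot\xi+\tfrac12X_j\xi\cdot\xi+o(|\xi|^2).
\]
Testing $v$ at $y_j$ with a quadratic polynomial gives $G(q_j,X_j+\frac1jI)\geq e^{2v(y_j)}$. In the same way, $G(q_j-p_j,Y_j-\frac1jI)\leq e^{2w(z_j)}$. In the limit,
\[
e^{2v(y)}\leq G(q,X)\leq G(q,Y)\leq e^{2w(z)},
\]
which contradicts $v(y)-w(z)\geq m>0$.
\end{proof}

\subsection{Hyperbolic solutions inside and outside balls}

For $z\in\RR^n$ and $r>0$, let
\[
b_{z,r}(x)=\ln\frac{2r}{\big|r^2-|x-z|^2\big|},\qquad x\notin\partial B_r(z).
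\]
Writing $b=b_{z,r}$ and $\rho=e^{-b}=\pm(r^2-|x-z|^2)/(2r)$, we have
\[
\nabla^2b-\nabla b\otimes\nabla b+\tfrac12|\nabla b|^2I=\rho^{-2}\big(\tfrac12|\nabla\rho|^2I-\rho\nabla^2\rho\big)=\tfrac12e^{2b}I.
\]
By the choice of $\kappa$, $b_{z,r}$ solves \eqref{Eq:v} on both sides of the sphere $\partial B_r(z)$.

\section{The largest sub-solution on a bounded domain with smooth boundary}\label{Sec:Main}

Let $\Omega$ be as in Theorem \ref{Thm:Main}. Fix $R>0$ such that each point of $\partial\Omega$ lies on the boundaries of two open balls of radius $R$, one contained in $\Omega$ and the other disjoint from $\Omega$. Let $\cS$ be the set of all sub-solutions in $\Omega$, and define
\[
V(x)=\sup_{v\in\cS}v(x),\qquad x\in\Omega.
\]

\subsection{$C^0$ estimates}

\begin{lem}\label{Lem:C0}
The function $V$ is finite. If $w=V$, or if $w$ is any solution in $\Omega$ with $w\to+\infty$ as $d\to0$, then
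\begin{equation}\label{Eq:C0}
d-\frac{d^2}{2R}\leq e^{-w}\leq d+\frac{d^2}{2R}\quad\text{in }\{x\in\Omega:d(x)<R\}.
\end{equation}
\end{lem}

\begin{proof}
Suppose $B_r(z)\subset\Omega$, $v\in\cS$ and $s<r$. In $B_s(z)$, $v$ is bounded while $b_{z,s}$ blows up at the boundary, so $v\leq b_{z,s}$ there by Proposition \ref{Prop:CP}. Letting $s\to r$, we get $w\leq V\leq b_{z,r}$ in $B_r(z)$.

Suppose next that $B_r(z)\cap\Omega=\emptyset$. Then $b_{z,r}\in\cS$, so $V\geq b_{z,r}$ in $\Omega$, and $V$ is finite. If $w$ is a solution which blows up on $\partial\Omega$, Proposition \ref{Prop:CP} gives $w\geq b_{z,s}$ for $s<r$, because $b_{z,s}$ is bounded in $\Omega$. Hence $w\geq b_{z,r}$ in this case too.

Given $x$ with $d=d(x)<R$, apply these bounds to the two balls of radius $R$ at a boundary point nearest to $x$. Their centers are at distances $R-d$ and $R+d$ from $x$, so the corresponding values of $e^{-b_{z,R}(x)}$ are the two bounds in \eqref{Eq:C0}.
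\end{proof}

\subsection{Interior gradient estimate}

The next lemma is the key step. At this stage $V$ is not known to be continuous or to satisfy an equation.

\begin{lem}\label{Lem:Lip}
If $x\in\Omega$ and $|x-y|<d(x)$, then
\[
V(x)-V(y)\leq\ln\frac{d(x)+|x-y|}{d(x)-|x-y|}.
\]
In particular, $V$ is locally Lipschitz in $\Omega$, and $|\nabla V|\leq2/d$ almost everywhere.
\end{lem}

\begin{proof}
Let $\bar B_r(z)\subset\Omega$, $D=\Omega\setminus\bar B_r(z)$ and $v\in\cS$. Inversion in $\partial B_r(z)$ maps $D$ into $B_r(z)\subset\Omega$ and fixes each point of $\partial D\cap\Omega=\partial B_r(z)$. So $v_{z,r}$ is a sub-solution in $D$, continuous up to that sphere and equal to $v$ on it. Lemma \ref{Lem:Glue} produces an element of $\cS$ which is at least $v_{z,r}$ in $D$. Thus $v_{z,r}\leq V$ in $D$, and the supremum over $v$ gives
\begin{equation}\label{Eq:Kelvin}
V(y^*)-V(y)\leq\ln\frac{|y-z|^2}{r^2}\quad\text{for }y\in\Omega\setminus\bar B_r(z).
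\end{equation}

Now let $t=|x-y|$ and $d=d(x)$, with $0<t<d$. Choose $z$ on the line through $x$ and $y$, and $r>0$, so that
\[
|x-z|=\frac{d-t}{2},\qquad|y-z|=\frac{d+t}{2},\qquad r^2=|x-z|\,|y-z|.
\]
Then $y^*=x$ and $|y-z|>r$. Both $r$ and $|x-z|$ are less than $d/2$, so $\bar B_r(z)\subset B_d(x)\subset\Omega$. Hence \eqref{Eq:Kelvin} applies, and its right-hand side is $\ln\frac{d+t}{d-t}$. The last assertion follows by exchanging the roles of $x$ and $y$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Lemma \ref{Lem:Lip}, $V$ is continuous.

\emph{$V$ is a sub-solution.} Let $\varphi$ touch $V$ from above at $x_0$. After adding $|x-x_0|^4$ to $\varphi$, we may assume that $\varphi>V$ on $\bar B\setminus\{x_0\}$ for a ball $B\Subset\Omega$ centered at $x_0$. Take $v_j\in\cS$ with $v_j(x_0)\to V(x_0)$, and let $x_j$ maximize $v_j-\varphi$ on $\bar B$. Then
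\[
0\geq(V-\varphi)(x_j)\geq(v_j-\varphi)(x_j)\geq(v_j-\varphi)(x_0)\to0.
\]
It follows that $x_j\to x_0$ and $v_j(x_j)\to V(x_0)$. For large $j$, $\varphi$ plus a constant touches $v_j$ from above at $x_j$, so $G[\varphi](x_j)\geq e^{2v_j(x_j)}$. In the limit, $G[\varphi](x_0)\geq e^{2V(x_0)}$.

\emph{$V$ is a super-solution.} Suppose that $\varphi$ touches $V$ from below at $x_0$ and $G[\varphi](x_0)>e^{2\varphi(x_0)}$. After subtracting $|x-x_0|^4$ from $\varphi$, we can find a ball $B\Subset\Omega$ centered at $x_0$ with $G[\varphi]>e^{2\varphi}$ on $\bar B$ and $\varphi<V$ on $\partial B$. For small $\epsilon>0$, $\varphi+\epsilon$ is then a sub-solution in $B$ lying below $V$ on $\partial B$. Gluing it to $V$ by Lemma \ref{Lem:Glue} gives an element of $\cS$ which exceeds $V$ at $x_0$, a contradiction.

\emph{Existence and blow-up rate.} We have shown that $u=(\kappa e^{2V})^{\frac{n-2}{4}}$ is a locally Lipschitz viscosity solution of \eqref{Eq:u}. By \eqref{Eq:C0}, $d\,e^V\to1$ as $d\to0$. This gives \eqref{Eq:BC} and $d^{\frac{n-2}{2}}u\to\kappa^{\frac{n-2}{4}}$. Moreover, $|\nabla\ln u|=\frac{n-2}{2}|\nabla V|\leq(n-2)/d$ almost everywhere.

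\emph{Uniqueness.} Let $w$ be any solution of \eqref{Eq:v} in $\Omega$ with $w\to+\infty$ as $d\to0$. Then $w\leq V$, since $w\in\cS$. Both $V$ and $w$ satisfy \eqref{Eq:C0}, so $V-w\to0$ as $d\to0$. Proposition \ref{Prop:CP} gives $V\leq w$.
\end{proof}

\begin{rem}
In Lemma \ref{Lem:C0}, one of the two functions being compared is always the smooth function $b_{z,s}$. In that case Proposition \ref{Prop:CP} is immediate: at a positive maximum of the difference, use $b_{z,s}$ plus a constant as a test function. So Alexandrov's theorem and Lemma \ref{Lem:Jensen} are needed only for the last line of the proof. Also, the smoothness of $\partial\Omega$ enters only through the existence of $R$, so a $C^{1,1}$ boundary is enough.
\end{rem}

\end{document}
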